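# The Cheeger constant of a Jordan domain with necks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a Jordan domain and let $r$ be the inverse of its Cheeger constant. Leonardi, Neumayer and Saracco proved that if $|\partial\Omega|=0$ and $\Omega$ has no necks of radius $r$, then the maximal Cheeger set is the union of the balls of radius $r$ in $\Omega$, and the inner parallel set $\Omega^r$ has area $\pi r^2$. We remove the first hypothesis and show that these two conclusions hold together exactly when $\Omega^r$ is connected. We then allow necks. An explicit correction term determines the Cheeger constant and the maximal Cheeger set whenever a ball of radius $r/\sqrt2$ passes through the necks, and the factor $1/\sqrt2$ is optimal. Finally, with no condition on the necks, we characterize the Cheeger constant through the least area of an immersed collar of the boundary.

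## 1. Introduction

The Cheeger constant of a bounded open set $\Omega\subset\mathbb R^2$ is
$$h(\Omega)=\inf\left\{\frac{P(F)}{|F|}:\ F\subset\Omega,\ |F|>0\right\},\tag{1.1}$$
where $P(F)$ is the perimeter and $|F|$ the area of $F$. Minimizers exist and are called Cheeger sets. One of them, the *maximal Cheeger set* $E_{\max}$, contains all the others. Statements about Cheeger sets are understood up to null sets.

Let $\Omega^r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge r\}$, let $B_r$ be the open ball of radius $r$ centered at the origin, and let $\oplus$ denote the Minkowski sum. For convex domains [17, 8] and for strips [9, 11], the radius $r=1/h(\Omega)$ satisfies
$$E_{\max}=\Omega^r\oplus B_r\tag{1.2}$$
and the *inner Cheeger formula*
$$|\Omega^r|=\pi r^2.\tag{1.3}$$
Leonardi, Neumayer and Saracco [10, Theorem 1.4] proved both identities for Jordan domains with $|\partial\Omega|=0$ that have *no necks of radius $r$*, meaning that $\Omega^r$ is path-connected. They left open whether $|\partial\Omega|=0$ is needed. Leonardi and Saracco extended the result to the prescribed curvature functional [12] and to the isoperimetric problem [13]. Both hypotheses remain in those papers, and in the recent work [6].

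For domains with necks, we know only of results on special configurations. Leonardi and Pratelli [11] computed the correction to (1.3) for a family of bow-ties. Bucur and Fragalà [4] obtained a version of (1.3) for the cells of optimal clusters, using the oriented area of a possibly self-intersecting parallel curve.

Our first result gives the exact range of validity of (1.2) and (1.3).

**Theorem 1.1.** *Let $\Omega$ be a Jordan domain and $r=1/h(\Omega)$. Then $|\Omega^r|\ge\pi r^2$. Equality holds if and only if some connected component $A$ of $\Omega^r$ satisfies $|A|=|\Omega^r|$, and in that case $E_{\max}=A\oplus B_r$. Moreover, (1.2) and (1.3) both hold if and only if $\Omega^r$ is connected.*

The inequality alone also follows from the classical estimates for parallel sets of Sz.-Nagy [18]. For polygons, such estimates are applied to the Cheeger constant in [19, Section 30].

Our main goal is to replace (1.2) and (1.3) when $\Omega^r$ is disconnected. We measure a neck by the area of the set of centers of the balls that block it.

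**Definition 1.2.** Let $I\subset\Omega^r$ be compact and nonempty. A component of $\Omega\setminus\overline B_r(x)$ is *essential* if it meets $I\oplus B_r$, and $n_I(x)$ is the number of essential components. We set
$$\mathcal N_r(I)=\int_{\mathbb R^2}\big(n_I(x)-1\big)\,dx,\qquad M(r)=\sup_I\big\{|I|-\mathcal N_r(I)\big\},$$
with $M(r)=0$ if $\Omega^r=\emptyset$. The *hull* $H_r(I)$ is the set of $z\in\Omega$ such that, for almost every $x$, the point $z$ lies in no inessential component of $\Omega\setminus\overline B_r(x)$.

Thus $H_r(I)$ consists of the points that balls of radius $r$ do not cut off from $I\oplus B_r$, and it contains $I\oplus B_r$. Only unions of components of $\Omega^r$ matter in $M(r)$ (Lemma 2.2). Hence $M(r)$ is the largest of finitely many explicit numbers when $\Omega^r$ has finitely many components, and $M(r)=|\Omega^r|$ when $\Omega^r$ is connected.

**Definition 1.3.** A set $I\subset\Omega^r$ is *wide* if it lies in a single connected component of $\Omega^{r/\sqrt2}$.

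The following theorem is our main result.

**Theorem 1.4.** *Let $\Omega$ be a Jordan domain and $r=1/h(\Omega)$. Then $M(r)\ge\pi r^2$. Suppose in addition that*
$$\Omega^r\text{ is wide.}\tag{WN}$$
*Then $r$ is the unique positive solution of*
$$\pi r^2=\sup_I\big\{|I|-\mathcal N_r(I)\big\},\tag{1.4}$$
*and the supremum is attained. The maximal Cheeger set contains $H_r(I)$ for every maximizer $I$, and it is the union of finitely many of these hulls.*

The hypothesis can be checked without knowing $h(\Omega)$. Narrow necks are also allowed if the best sets $I$ do not use them, as in a barbell with a long thin tube.

**Corollary 1.5.** *Let $\Omega$ be a Jordan domain and let $\rho>0$ satisfy $M(\rho)=\pi\rho^2$. If the supremum defining $M(\rho)$ is unchanged when restricted to wide sets, then $h(\Omega)=1/\rho$.*

**Example 1.6.** Let $\Omega=B_1((0,0))\cup B_1((2,0))\cup\big((0,2)\times(-1,0)\big)$, the heart domain $\Omega_{\pi/4}$ of [10, Example 1.1]. For $1/2<\rho<1/\sqrt2$, the set $I=\Omega^\rho$ is wide and has two congruent components. Up to null sets, $n_I=2$ on the circular segment $B_\rho((1,0))\cap\{x_2<\rho-1\}$ and $n_I=1$ elsewhere. This gives
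$$|I|-\mathcal N_\rho(I)=\tfrac{3\pi}2(1-\rho)^2+2(1-\rho)-\tfrac\pi2\rho^2,$$
which equals $\pi\rho^2$ for $\rho=(3\pi+4)/(6\pi+4)$. A single component has smaller area than this. Corollary 1.5 therefore recovers the value $h(\Omega)=(6\pi+4)/(3\pi+4)$, found in [10] by a direct argument.

One might hope that (1.4) holds for every Jordan domain. It does not, and the constant in Definition 1.3 cannot be lowered.

**Theorem 1.7.** *For every $\tau\in(0,1/\sqrt2)$ there is a Jordan domain $\Omega$ such that, for $r=1/h(\Omega)$, the set $\Omega^r$ lies in a single component of $\Omega^{\tau r}$ and $M(r)>\pi r^2$.*

A form of (1.3) nevertheless survives with no condition on the necks. One has to let the boundary layer $\Omega\setminus\Omega^r$ overlap itself.

**Definition 1.8.** A *collar* of $\Omega$ is a local homeomorphism $f:\{|\zeta|>1\}\to\mathbb R^2$ that maps $\{|\zeta|\ge2\}$ homeomorphically onto $\mathbb R^2\setminus\Omega$. It has *width at least $r$* if every $\zeta$ with $|\zeta|\ge2$ has a neighborhood mapped homeomorphically onto $B_r(f(\zeta))$. Its *area* is the area of $f(\{1<|\zeta|<2\})$ counted with multiplicity. We let $\mathcal C(r)$ be the infimum of the areas of the collars of width at least $r$.

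**Theorem 1.9.** *For every Jordan domain $\Omega$ and every $r>0$,*
$$|\Omega|-\mathcal C(r)>\pi r^2\quad\Longleftrightarrow\quad r<1/h(\Omega).$$

Every collar of width at least $r$ covers $\Omega\setminus\Omega^r$. If $\Omega^r$ is connected and nonempty, then $\mathbb R^2\setminus\Omega^r$ is itself a collar, so $|\Omega|-\mathcal C(r)=|\Omega^r|$. In general Theorem 1.9 is a variational characterization. For arbitrarily narrow necks we do not have a formula as explicit as (1.4).

Let us outline the proof of Theorem 1.4. The inequality $M(r)\ge\pi r^2$ comes from the two kinematic formulas used in the integral-geometric proof of Bonnesen's inequality [15, Chapter 7]. They express $|E|-rP(E)$ through the number of pieces into which a moving ball cuts $E$. The main work is the opposite inequality, which rests on the following construction.

**Theorem 1.10.** *Let $\Omega$ be a Jordan domain and $r>0$. Let $I\subset\Omega^r$ be compact, nonempty and wide, with $\mathcal N_r(I)<\infty$. Then there is a set $F\subset\overline\Omega$, containing $H_r(I)$ up to a null set, such that*
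$$|F|-rP(F)\ge|I|-\mathcal N_r(I)-\pi r^2.$$

We obtain $F$ by removing inessential pieces along arcs of radius $r$, in such a way that no cut creates new pieces. The constant $\sqrt2$ enters through an elementary fact: a point inside a disc of radius at most $r$ is at distance less than $\sqrt2\,r$ from one end of any given diameter.

Section 2 collects preliminary results, and Section 3 proves Theorem 1.10. Theorems 1.1 and 1.4 and Corollary 1.5 are deduced in Section 4. Section 5 proves Theorem 1.9, and Section 6 contains the example behind Theorem 1.7.

## 2. Preliminaries

Unless a radius is displayed, we rescale so that $r=1$. We write $B(x)$ and $\overline B(x)$ for open and closed unit balls, and we set $B=B(0)$, $\mathcal N=\mathcal N_1$, $H=H_1$ and
$$G(F)=|F|-P(F).$$
We shall use that $\{\operatorname{dist}(\cdot,A)=t\}$ is a null set whenever $A$ is closed and $t>0$.

### 2.1. Cheeger sets of a Jordan domain

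**Lemma 2.1.** *Let $\Omega$ be a Jordan domain and $h=h(\Omega)$. Every $F\subset\overline\Omega$ satisfies $P(F)\ge h|F|$. If equality holds and $|F|>0$, then $F$ is, up to a null set, a finite disjoint union of Jordan domains $E_i\subset\Omega$ with rectifiable boundary. Each $E_i$ is a Cheeger set, and $|E_i|\ge4\pi/h^2$.*

*Proof.* We may assume $P(F)<\infty$. By [1, Corollary 1 and Lemma 4], there are countably many rectifiable Jordan curves $\Gamma_i$ with the following properties. They lie in the essential boundary of $F$ up to $\mathcal H^1$-null sets, and $\sum_i\mathcal H^1(\Gamma_i)\le P(F)$. Their interiors $E_i$ cover $F$ up to a null set, and $P(E_i)=\mathcal H^1(\Gamma_i)$.

In particular $\Gamma_i\subset\overline\Omega$. The connected unbounded set $\mathbb R^2\setminus\overline\Omega$ misses $\Gamma_i$, hence also $E_i$. Thus $E_i\subset\operatorname{int}\overline\Omega=\Omega$, and
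$$P(F)\ge\sum_iP(E_i)\ge h\sum_i|E_i|\ge h|F|.$$
Equality forces the $E_i$ to be disjoint Cheeger sets with union $F$. The isoperimetric inequality gives $|E_i|\ge4\pi/h^2$, so there are finitely many. ∎

### 2.2. Counting components

For a Jordan domain $E$, let $N_E(x)$ be the number of components of $E\setminus\overline B(x)$. It is an open condition on $x$ that two given points lie in the same component. Testing with rational points shows that $N_E$ and $n_I$ are Borel functions.

If $a\in E^1$ and $x\ne a$, the crescent $B(a)\setminus\overline B(x)$ is connected. It contains points of the ray that starts at $a$ and points away from $x$. We denote by $a^*$ one such point; it depends on $x$. The essential components are exactly those containing some $a^*$ with $a\in I\setminus\{x\}$. In particular $n_I(x)\ge1$ unless $I=\{x\}$.

**Lemma 2.2.** *If $I$ is connected, then $\mathcal N_r(I)=0$. The value $\mathcal N_r(I)$ is unchanged if $I$ is replaced by the union of the components of $\Omega^r$ that it meets. The function $M$ is nonincreasing.*

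*Proof.* For almost every $x\in\Omega^r$ we have $\overline B_r(x)\subset\Omega$, so $\Omega\setminus\overline B_r(x)$ is connected. For $x\notin\Omega^r$, the component containing $a^*$ is a locally constant function of $a\in\Omega^r$. This proves the first two assertions.

Now let $s<r$ and $a\in I\subset\Omega^r$, and let $x\notin I$. The connected set $B_r(a)\setminus\overline B_s(x)$ contains the crescents of $a$ for both radii. Hence each component that is essential for the radius $s$ contains one that is essential for the radius $r$. Therefore $\mathcal N_s(I)\le\mathcal N_r(I)$. Since $M\ge0$, the last assertion follows. ∎

**Lemma 2.3.** *If $E$ is a Jordan domain with rectifiable boundary, then*
$$G(E)+\pi\le|E^1|-\int_{\mathbb R^2}(N_E-1)\,dx.\tag{2.1}$$
*Equality holds if $\partial E$ is piecewise smooth.*

*Proof.* Suppose first that $\partial E$ is piecewise smooth. For almost every $x$, the circle $\partial B(x)$ crosses $\partial E$ transversally at a finite number $2k(x)$ of points. Let $m(x)$ be the number of components of $E\cap B(x)$. The formulas of Poincaré and Blaschke [15, Chapter 7] state that
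$$\int k\,dx=2P(E),\qquad\int m\,dx=|E|+P(E)+\pi.$$
If $k\ge1$, then $k$ disjoint crosscuts divide $E$ into $k+1$ pieces, so $N_E+m=k+1$. This also holds when $k=0$, except when $\overline B(x)\subset E$, in which case $N_E+m=2$. Thus $N_E-1=k-m+\mathbf 1_{E^1}$ almost everywhere. Integrating gives equality in (2.1).

In general, exhaust $E$ by the images $E_j$ of concentric discs under a Riemann map. Then $P(E_j)\to P(E)$ by [14, Section 6.3]. Moreover $E_j^1\subset E^1$ and $\liminf_jN_{E_j}\ge N_E$ pointwise. Fatou's lemma gives (2.1). ∎

### 2.3. Intersection numbers and spindles

Let $E$ be a Jordan domain and $K=\mathbb R^2\setminus E$. For $p,q\in K$ and $a,b\in E\setminus[p,q]$, let $\omega_{ab}(p,q)$ be the algebraic intersection number of the segment $[p,q]$ with a path from $a$ to $b$ in $E$. The path is irrelevant, because loops in $E$ do not wind around points of $K$. We use three properties.

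**(a)** The number $\omega_{ab}(p,q)$ is locally constant in $(a,b,p,q)$. It is unchanged if the segment is deformed in $\mathbb R^2\setminus\{a,b\}$ with fixed endpoints. If it is nonzero, the segment meets every path from $a$ to $b$ in $E$. If the segment can be so deformed into a crosscut of $E$, the number is nonzero exactly when $a$ and $b$ lie on opposite sides of that crosscut.

**(b)** Consider a closed polygonal line that has vertices $k_i\in K$ and avoids $a$ and $b$. Then $\sum_i\omega_{ab}(k_i,k_{i+1})$ is, up to sign, the difference of its winding numbers around $a$ and $b$.

**(c)** If $a\in E^1$ and $x\ne a$, then
$$K\cap\overline B(x)\subset\{y:|y-x|\le|y-a|\}.$$
This half-plane misses $[a,a^*]$. Hence, for $p,q\in K\cap\overline B(x)$, we may replace $a$ by $a^*$ in $\omega_{ab}(p,q)$. Also, by (b), if $a,b\in E^1\setminus\{x\}$ and $p,q,s\in K\cap\overline B(x)$, then
$$\omega_{ab}(p,q)=\omega_{ab}(p,s)+\omega_{ab}(s,q).$$

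We say that a pair $(p,q)$ *splits* a set $I\subset E^1$ if $\omega_{ab}(p,q)\ne0$ for some $a,b\in I$.

**Lemma 2.4.** *Let $E$ be a Jordan domain with $E^1\neq\emptyset$.*

*(i) If a compact set $I\subset E^1$ meets two components of $E^1$, then $\mathcal N(I)>0$, where $\mathcal N$ is computed in $E$.*

*(ii) If $N_E=1$ almost everywhere, then $E\subset E^1\oplus\overline B$.*

*Proof.* Let $\sigma$ be a closed curve disjoint from $E^1$. Choose cyclically ordered points $x_i$ on $\sigma$ and points $k_i\in K$ so that the arc from $x_{i-1}$ to $x_i$ lies in $B(k_i)$. Then $k_i,k_{i+1}\in B(x_i)$.

Deform $\sigma$ into the polygonal line with vertices $k_i$, using the segments from each arc to $k_i$ and the triangles $x_ik_ik_{i+1}$. This deformation stays within distance $1$ of $\sigma$. It also avoids $E^1$: the segments lie in $B(k_i)$, and the triangles lie in the half-planes of (c).

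For (i), take $a,b\in I$ in different components of the compact set $E^1$. Choose $\sigma$ with different winding numbers around $a$ and $b$. By (b), $\omega_{ab}(k_i,k_{i+1})\ne0$ for some $i$. For all $x$ near $x_i$, properties (a) and (c) place $a^*$ and $b^*$ in different components of $E\setminus\overline B(x)$. So $n_I\ge2$ near $x_i$.

For (ii), suppose that $z\in E$ and $1<\rho<\operatorname{dist}(z,E^1)$. Take $\sigma=\partial B_\rho(z)$ and $a\in E^1$. As before, $\omega_{az}(k_i,k_{i+1})\ne0$ for some $i$. For all $x$ near $x_i$, the points $a^*$ and $z$ then lie in different components of $E\setminus\overline B(x)$, a contradiction. ∎

For $0<|p-q|\le2$, the *spindle* $L(p,q)$ is the intersection of the closed unit balls whose boundaries pass through $p$ and $q$; see [3]. It lies in the closed disc with diameter $[p,q]$. It also lies in every closed unit ball containing $p$ and $q$, and hence in every open one.

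## 3. Proof of Theorem 1.10

Fix $I$ as in the statement and put $U=I\oplus B$. We call a Jordan domain $E$, with complement $K$, *admissible* if it is bounded by finitely many segments and circular arcs, contains $U$, and satisfies
$$\text{no pair }p,q\in K\text{ with }|p-q|<\sqrt2\text{ splits }I.\tag{3.1}$$
A component of $E\setminus\overline B(x)$ is again called essential if it meets $U$.

A *gate* of $E$ is a pair $p,q\in K$ that does not split $I$ and satisfies $0<|p-q|<2$ and $L(p,q)\setminus\{p,q\}\subset E$. The segment $[p,q]$ is then a crosscut with all of $I$ on one side, which we call its front.

Write $L=L(p,q)=\overline B(y)\cap\overline B(y')$, with the centers labeled so that the open arc $\alpha=\partial B(y)\cap B(y')$ is not in the front. The crosscut $\alpha$ divides $E$ into two Jordan domains. One of them, $E'$, contains the front and the interior of $L$. We call the other one $D$, and we say that $E'$ is obtained from $E$ by a *cut*.

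**Lemma 3.1.** *If $E$ is admissible, so is $E'$. For every $x$, the components of $E'\setminus\overline B(x)$ are the nonempty intersections of $E'$ with the components of $E\setminus\overline B(x)$.*

*Proof. Step one: $U\subset E'$.* It suffices to show that $B(a)\cap\alpha=\emptyset$ for $a\in I$. Suppose $m\in B(a)\cap\alpha$, so that $a\ne y$. By (c), the half-plane $\{z:|z-y|\le|z-a|\}$ contains $[p,q]$. It contains neither $a$ nor $m$. Thus $[a,m]\subset E$ joins the front to $\alpha$ without meeting $[p,q]$, which is impossible.

*Step two: components.* We claim that all points of $\alpha\setminus\overline B(x)$ are adjacent to the same component of $E'\setminus\overline B(x)$. Granting this, a path in $E\setminus\overline B(x)$ with endpoints in $E'$ can be rerouted through $E'\setminus\overline B(x)$ between its first and last visits to $\alpha$. That proves the assertion on components.

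If $\alpha\setminus\overline B(x)$ is connected, the claim follows by moving along the inner side of $\alpha$. Otherwise $\partial B(y)\cap\overline B(x)$ is a point or a closed subarc of $\alpha$, so its endpoints lie in $B(y')$. The set $S=\overline B(y)\cap\overline B(x)$ is that point or the spindle of those endpoints. Hence $S$ is a compact convex subset of $B(y')$. We can therefore join the two pieces of $\alpha\setminus\overline B(x)$ by going around $S$ at a small distance, inside $B(y)\cap B(y')\subset E'$. This path avoids $\overline B(x)$.

*Step three: $E'$ satisfies (3.1).* Let $K'=\mathbb R^2\setminus E'$. For pairs in $K$, intersection numbers computed in $E$ and in $E'$ agree. Suppose that $\omega_{ab}(u,v)\ne0$ for some $a,b\in I$ and $u,v\in K'$ with $t=|u-v|<\sqrt2$. By (a) and compactness, we may take $t>0$ minimal for these $a$ and $b$.

The open disc with diameter $[u,v]$ contains no point of $K'$, since the additivity in (c) would give a shorter pair. Thus $u,v\in\partial E'\subset K\cup\alpha$. As $E$ satisfies (3.1), we may assume that $u\in\alpha$. Near $u$ the set $E'$ coincides with $B(y)$, so the disc is internally tangent to $\alpha$ at $u$. This gives $v=u+t(y-u)$. In particular $v\in B(y)$, and so $v\in K$.

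The arc $\alpha$ is shorter than a half-circle. We can therefore slide a point $u'$ along $\alpha$ from $u$ to an endpoint, say $p$, keeping its angular distance $\varphi$ from $u$ below $\pi/2$. Throughout the motion,
$$|u'-v|^2=1+(1-t)^2-2(1-t)\cos\varphi\le\max\{1+(1-t)^2,\ t^2\}<2.$$
In particular $[u',v]$ never meets $I$. By (a), $\omega_{ab}(p,v)=\omega_{ab}(u,v)\ne0$. This contradicts (3.1) for $E$. ∎

The next lemma shows that there are enough gates.

**Lemma 3.2.** *Let $E$ be admissible, let $B(x)\not\subset E$, and let $C$ be an inessential component of $E\setminus\overline B(x)$.*

*(i) There is a pair $p,q\in\partial E\cap\partial B(x)$ that does not split $I$ and satisfies $\omega_{az}(p,q)\ne0$ for all $a\in I$ and $z\in C$.*

*(ii) There is a cut of $E$ with $C\subset D$.*

*Proof.* (i) The set $E\cap\partial B(x)$ consists of finitely many arcs, each a crosscut of $E$. Let $\beta_1,\dots,\beta_m$ be those lying on $\partial C$. Let $p_i,q_i$ be the endpoints of $\beta_i$, and let $V_i$ be the side of $\beta_i$ that does not contain $C$. The $V_i$ are the components of $E\setminus\overline C$. So they are pairwise disjoint, and each $a^*$ with $a\in I$ lies in one of them.

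Deforming $[p_i,q_i]$ onto $\beta_i$ inside $\overline B(x)$, we see from (a) and (c) that, for $z\in C$,
$$\omega_{az}(p_i,q_i)\ne0\iff a^*\in V_i.$$
If all the points $a^*$ lie in the same $V_i$, then $(p_i,q_i)$ is the required pair. Otherwise at least two of the pairs $(p_i,q_i)$ split $I$, and we derive a contradiction.

Suppose $(p_i,q_i)$ splits $I$. We claim that some closed radius of $B(x)$ ending on $\beta_i$ misses $K$. If not, we could go from $p_i$ to $q_i$ through finitely many points of $K\cap\overline B(x)$, chosen on radii at successive angles smaller than $\pi/2$. Consecutive points would be at distance less than $\sqrt2$. By (3.1) and (c), the pair $(p_i,q_i)$ would not split $I$. This proves the claim.

Such a radius reaches $\beta_i$ from the side of $V_i$, so $x\in V_i$. This cannot happen for two different indices.

(ii) Fix $a\in I$ and $z\in C$. Consider the pairs in $K\cap\overline B(x)$ that do not split $I$ and have $\omega_{az}\ne0$. By (i) and (a), they form a nonempty compact set. Let $(p,q)$ be a shortest one. Then $p\ne q$ and $L=L(p,q)\subset\overline B(x)$.

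Suppose there is a point $s\in K\cap L\setminus\{p,q\}$. If $|p-q|=2$, then $L=\overline B(x)$, so such a point exists and we choose it in $B(x)$. In every case
$$|p-s|^2+|s-q|^2\le|p-q|^2\qquad\text{and}\qquad|p-s|^2+|s-q|^2<4.$$
Hence both $(p,s)$ and $(s,q)$ are shorter than $(p,q)$, and one of them is shorter than $\sqrt2$. That one does not split $I$, by (3.1). By (c), neither does the other. The triangle $pqs$ contains neither $a$ nor $z$, so by (b) one of the two pairs has $\omega_{az}\ne0$. This contradicts minimality.

Thus $(p,q)$ is a gate, and $z$ is not in its front. Since $C$ is connected and misses $L$, we conclude that $C\subset D$. ∎

*Proof of Theorem 1.10. Step one: removing the inessential components.* Let $E_0$ be the interior of a simple polygon, with $\overline\Omega\subset E_0$. A segment shorter than $\sqrt2$ with endpoints outside $E_0$ misses $\Omega^{1/\sqrt2}$. Since $I$ is wide, (a) shows that its endpoints do not split $I$. So $E_0$ is admissible. Let $n_0(x)$ be the number of essential components of $E_0\setminus\overline B(x)$, and note that $n_0\le n_I$.

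Let $\{x_j\}_{j\ge1}$ be dense in the open set $W=\mathbb R^2\setminus E_0^1$. By Lemmas 3.1 and 3.2, finitely many cuts turn $E_{j-1}$ into an admissible domain $E_j$ such that every component of $E_j\setminus\overline B(x_j)$ is essential. By Lemma 3.1, $N_{E_j}(x)$ is the number of components of $E_0\setminus\overline B(x)$ that meet $E_j$. It is therefore nonincreasing in $j$ and at least $n_0(x)$.

We claim that $N_{E_j}(x)\to n_0(x)$ for almost every $x$. If $\overline B(x)\subset E_0$, there is only one component. We may thus assume that $x\in W$ and that $\partial B(x)$ crosses $\partial E_0$ transversally.

Let $C$ be one of the finitely many inessential components of $E_0\setminus\overline B(x)$, and take $p,q$ from Lemma 3.2(i). By (a), we may slide $p$ and $q$ slightly along $\partial E_0$ into $B(x)$ without changing their intersection numbers. Choose three points $x_j$ whose convex hull contains $x$, and so close to $x$ that each $B(x_j)$ contains $p$ and $q$.

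Every $z\in C$ lies outside $\overline B(x_j)$ for one of these three indices $j$. By (a) and (c), the component of $E_0\setminus\overline B(x_j)$ containing $z$ is then inessential, so $z\notin E_j$. Hence $C$ misses $E_j$ for all large $j$, and the claim follows.

Since $I\subset E_j^1$, the equality case of Lemma 2.3 and dominated convergence give
$$\liminf_{j\to\infty}G(E_j)\ge|I|-\int(n_0-1)\,dx-\pi\ge|I|-\mathcal N(I)-\pi.\tag{3.2}$$

*Step two: the hull is not removed.* Let $z\in\Omega$ belong to the part $D$ removed by one of the cuts, performed on a domain $E$ at a gate $(p,q)$. Since $z\notin L$, the set
$$\{x:\ p,q\in B(x),\ z\notin\overline B(x)\}$$
is open and nonempty: it contains points near $y$ or near $y'$. For $x$ in this set we have $\alpha\subset B(x)$. So the component of $E\setminus\overline B(x)$ containing $z$ lies in $D$ and is inessential.

By Lemma 3.1 and the inclusion $U\subset E$, the component of $E_0\setminus\overline B(x)$ containing $z$ is inessential as well. So is the smaller component of $\Omega\setminus\overline B(x)$. Therefore $z\notin H(I)$. This shows that each $E_j$ contains $H(I)$, up to finitely many arcs.

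*Step three: passing to the limit.* For each $k\ge1$, choose $E_0$ inside $\overline\Omega\oplus B_{1/k}$. By (3.2) and Step two, there is $F_k\subset E_0$, containing $H(I)$ up to a null set, with
$$G(F_k)\ge|I|-\mathcal N(I)-\pi-1/k.$$
The perimeters of these sets are bounded, so a subsequence converges in $L^1$ to a set $F\subset\overline\Omega$. By lower semicontinuity of the perimeter, $F$ has the required properties. ∎

## 4. Proof of Theorems 1.1 and 1.4

Rescale so that $h(\Omega)=1$. Let $E$ be one of the Jordan domains composing $E_{\max}$, as in Lemma 2.1. Since $|E|\ge4\pi$, we have $N_E\ge1$. Since $G(E)=0$, Lemma 2.3 shows that $I=E^1$ has area at least $\pi$.

As $I\oplus B\subset E$, every essential component of $\Omega\setminus\overline B(x)$ contains a component of $E\setminus\overline B(x)$. Thus $N_E(x)\ge n_I(x)$, with strict inequality if $E$ meets an inessential component and $N_E(x)$ is finite. We obtain
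$$\pi\le|I|-\int(N_E-1)\,dx\le|I|-\mathcal N(I)\le M(1)\le|\Omega^1|.\tag{4.1}$$
This proves the inequalities in both theorems.

*Proof of Theorem 1.4.* Under (WN), every nonempty compact set $J\subset\Omega^1$ is wide. If $\mathcal N(J)<\infty$, Theorem 1.10 and Lemma 2.1 provide $F\supset H(J)$ with
$$|J|-\mathcal N(J)-\pi\le G(F)\le0.\tag{4.2}$$
Hence $M(1)=\pi$. The solution of (1.4) is unique because $M$ is nonincreasing.

The first three inequalities in (4.1) are now equalities. So $I$ is a maximizer and $N_E=n_I$ almost everywhere. It follows that, for almost every $x$, no inessential component meets $E$. That is, $E\subset H(I)$.

Conversely, let $J$ be any maximizer. Then $G(F)=0$ in (4.2), and $|F|>0$ because $F$ contains $J\oplus B$. By Lemma 2.1, $F$ is a Cheeger set, so $H(J)\subset E_{\max}$. As $E_{\max}$ consists of finitely many domains $E$, the proof is complete. ∎

*Proof of Theorem 1.1.* Every component $A$ of $\Omega^1$ is wide and has $\mathcal N(A)=0$. Hence (4.2) applies and gives $|A|\le\pi$. If $|A|=|\Omega^1|$, it follows that $|\Omega^1|=\pi$.

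Conversely, suppose $|\Omega^1|=\pi$. Then (4.1) gives $|I|=|\Omega^1|$, $\mathcal N(I)=0$ and $N_E=1$ almost everywhere. By Lemma 2.4(i), $I$ lies in a single component $A$ of $\Omega^1$, so $|A|=|\Omega^1|$.

The domains composing $E_{\max}$ have disjoint inner parallel sets, each of area at least $\pi$. So there is only one of them, and $E=E_{\max}$. Lemma 2.4(ii) gives $E\subset A\oplus\overline B$. On the other hand, (4.2) with $J=A$ produces a Cheeger set containing $A\oplus B$. Therefore $E_{\max}=A\oplus B$ up to a null set.

In particular, (1.2) and (1.3) hold when $\Omega^1$ is connected. If they both hold, then every unit ball in $\Omega$ lies in $\overline E$, hence in the Jordan domain $E$. Thus $\Omega^1=I\subset A$, and $\Omega^1$ is connected. ∎

*Proof of Corollary 1.5.* Let $h=h(\Omega)$. Since $M(1/h)\ge\pi/h^2$ and $M$ is nonincreasing, we have $\rho\ge1/h$. For every $\varepsilon>0$, Theorem 1.10 gives $F\subset\overline\Omega$ with $|F|\ge\pi\rho^2$ and $|F|-\rho P(F)\ge-\varepsilon$. By Lemma 2.1, $(\rho h-1)\pi\rho^2\le\varepsilon$. Hence $\rho=1/h$. ∎

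## 5. Proof of Theorem 1.9

We use the following theorem of Hartman [7]; see also [16, Chapter 4]. Let $S$ be a complete smooth Riemannian surface homeomorphic to the plane. Let $\Delta\subset S$ be a closed disc with smooth boundary, and let $u=\operatorname{dist}(\cdot,\Delta)$. For all $t>0$ outside a null set, $\Delta_t=\{u\le t\}$ has piecewise smooth boundary $\{u=t\}$, of length $\Lambda(t)$. For any two such values $s<t$,
$$\Lambda(t)-\Lambda(s)\le\int_s^t\big(2\pi\chi(\Delta_\tau)-c(\Delta_\tau)\big)\,d\tau,\tag{5.1}$$
where $\chi$ is the Euler characteristic and $c$ is the integral of the Gaussian curvature.

Write $h=h(\Omega)$ and $K=\mathbb R^2\setminus\Omega$.

*Step one: if $r\ge1/h$, then $|\Omega|-\mathcal C(r)\le\pi r^2$.* Since $\mathcal C$ is nondecreasing, we may take $r=1/h$. Let $f$ be a collar of width at least $r$ and area $\mathcal A$. Give $X=\{|\zeta|>1\}$ the smooth structure and the flat metric pulled back by $f$, and set $\widetilde K=\{|\zeta|\ge2\}$.

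Fix $t_0<r$. By the width condition, the closed $t_0$-neighborhood of $\{|\zeta|=2\}$ is compact. We can therefore choose a smooth Jordan curve $\sigma$ that goes around the annulus at distance greater than $t_0$ from $\widetilde K$. Replace the part of $X$ inside $\sigma$ by a smooth Riemannian disc $\Delta$. The resulting surface $S$ is complete, flat outside $\Delta$, and Euclidean near infinity.

The Gauss–Bonnet theorem, applied inside a large circle, gives $c(\Delta)=0$. Hence $c(\Delta_\tau)=0$ for all $\tau$. Also $\chi(\Delta_\tau)\le1$, because $\Delta_\tau$ is connected. By (5.1) and the coarea formula, for almost every $t<t_0$,
$$\operatorname{Area}(\{0<u\le t\})=\int_0^t\Lambda(s)\,ds\ge t\Lambda(t)-\pi t^2.$$

Let $Y=\{u>t\}$, which contains $\widetilde K$, and define
$$v(x)=1-\#\big(f^{-1}(x)\cap Y\big).$$
This function is integer-valued, has bounded support, and satisfies $v\le\mathbf 1_\Omega$. The divergence theorem on $Y$ bounds its total variation by $\Lambda(t)$. Moreover,
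$$\int v\,dx=|\Omega|-\operatorname{Area}(Y\setminus\widetilde K)\ge|\Omega|-\mathcal A+t\Lambda(t)-\pi t^2.$$
The set $F=\{v=1\}\subset\Omega$ has $|F|\ge\int v$, and $P(F)\le\Lambda(t)$ by the coarea formula for $BV$ functions. Therefore
$$|\Omega|-\mathcal A-\pi t^2\le|F|-tP(F)\le(1-th)|\Omega|.$$
Letting $t_0$ and $t$ tend to $r=1/h$ gives $|\Omega|-\mathcal A\le\pi r^2$.

*Step two: if $r<1/h$, then $|\Omega|-\mathcal C(r)>\pi r^2$.* By Lemma 2.1 and the conformal exhaustion used in Lemma 2.3, there is a smooth Jordan domain $\Omega'$, compactly contained in $\Omega$, with $h'=h(\Omega')<1/r$. Let $E$ be a Jordan domain that is a Cheeger set of $\Omega'$.

Cheeger sets of planar $C^{1,1}$ domains have $C^{1,1}$ boundary [5]. Parametrize $\partial E$ by arclength as $\gamma$, with inner normal $\nu$ and curvature $\kappa$. Inward variations of $E$ show that $\kappa\le h'$ almost everywhere. Consider the map
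$$f(s,t)=\gamma(s)+t\nu(s),\qquad0\le t<r.$$
Its derivatives are $\partial_sf=(1-t\kappa)\gamma'$ and $\partial_tf=\nu$, and $1-t\kappa\ge1-rh'>0$. So $f$ is locally bi-Lipschitz.

Attach this band to $\mathbb R^2\setminus E$ along $\partial E$, and extend $f$ by the identity. After a reparametrization given by the Schoenflies theorem, we obtain a collar of $\Omega$.

The coordinate $t$, extended by zero, is $1$-Lipschitz for the pulled-back metric. Hence every segment of length less than $r$ that starts in $K$ lifts to the collar. These lifts invert $f$ on the balls $B_r(k)$, $k\in K$, so the width is at least $r$. The area of the collar is
$$|\Omega|-|E|+\int_0^r\!\!\int_{\partial E}(1-t\kappa)\,ds\,dt=|\Omega|-|E|+rP(E)-\pi r^2.$$
Since $rP(E)=rh'|E|<|E|$, this is less than $|\Omega|-\pi r^2$. ∎

## 6. Optimality of the constant $1/\sqrt2$

We now prove Theorem 1.7. The domain consists of two squares joined beneath a thin wall, with a round pit below the passage. The pit is large enough to contain a unit ball, but every such ball hits the wall.

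Fix $0<\varepsilon<1/10$ and $\ell\ge2$, and set
$$t=1-3\varepsilon,\qquad w=1-\varepsilon^2,\qquad y_0=(0,-2\varepsilon).$$
Let $Q_+=(\varepsilon,\varepsilon+\ell)\times(0,\ell)$, and let $Q_-$ be its reflection in the vertical axis. Define
$$T=[-\varepsilon,\varepsilon]\times(0,t),\qquad R=B_{1+\varepsilon^2}(y_0)\cap\{z_2\le0\},\qquad\Omega=Q_-\cup Q_+\cup T\cup R.$$
This is a Jordan domain, and the opening of the pit $R$ is $(-w,w)\times\{0\}$. The complement $K$ of $\Omega$ contains the wall $[-\varepsilon,\varepsilon]\times[t,\infty)$, and it contains the points $s=(0,t)$ and $p=(-w,0)$.

*Step one: $\Omega^1=Q_-^1\cup Q_+^1$.* Let $z\in\Omega^1$. By symmetry we may assume $z_1\le0$. We exclude three cases.

- If $z_2\le-2\varepsilon$, then $|z-y_0|\le\varepsilon^2$. Hence $|z-s|\le1-\varepsilon+\varepsilon^2<1$.
- If $-2\varepsilon<z_2\le0$ and $|z_1|\le\varepsilon$, then $|z-s|^2\le\varepsilon^2+(1-\varepsilon)^2<1$. If $-2\varepsilon<z_2\le0$ and $|z_1|>\varepsilon$, then $|z-p|^2\le(1-\varepsilon)^2+4\varepsilon^2<1$.
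- If $z_2>0$ and $z_1>-w$, then either $z_2\ge t$ and $z$ is at distance less than $1$ from the wall, or $z\in[-w,0]\times[0,t]\subset B(p)\cup B(s)$.

So $z_2>0$ and $z_1\le-w$. Then $z_2\ge1$, and the projections of $z$ on all four sides of $Q_-$ belong to $K$. Thus $z\in Q_-^1$.

*Step two: the width of the neck.* Consider the broken line from $(-1-\varepsilon,1)\in Q_-^1$ through the origin to $(1+\varepsilon,1)\in Q_+^1$. In the limit $\varepsilon\to0$, the distance from its points $(\pm u,u)$ to $K$ becomes
$$\sqrt{u^2+(1-u)^2}\ge1/\sqrt2,$$
and the convergence is uniform in $\ell\ge2$. Given $\tau<1/\sqrt2$, we fix $\varepsilon$ so small that the line lies in $\Omega^\tau$. Then $\Omega^1$ lies in one component of $\Omega^\tau$.

*Step three: the choice of $\ell$.* For $\ell=2$ we have $|\Omega^1|=0$, so $h(\Omega)>1$ by Theorem 1.1.

For $\ell=2+\sqrt\pi$ we have $G(Q_\pm)=\pi-4$. Rounding a corner with a unit arc increases $G$ by $1-\pi/4$. Round the three corners of each square that are not adjacent to $T$, and then add $T$. The resulting set $F\subset\Omega$ satisfies
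$$G(F)\ge2\left(\frac\pi4-1\right)+2t-4\varepsilon=\frac\pi2-10\varepsilon>0.$$
So $h(\Omega)<1$ for this value of $\ell$.

The Cheeger constant is continuous in $\ell$, because domains with nearby values of $\ell$ are related by bi-Lipschitz maps of the plane with constants close to $1$. We may therefore fix $\ell\in(2,2+\sqrt\pi)$ with $h(\Omega)=1$. Then $|Q_\pm^1|<\pi$.

*Step four: $M(1)>\pi$.* Suppose not, and let $E$ and $I=E^1$ be as in Section 4. By (4.1), $N_E=n_I$ almost everywhere. Since $|I|\ge\pi$, the set $I$ meets both squares.

Let $|y-y_0|<\varepsilon^2/2$. Each set $Q_\pm\setminus\overline B(y)$ is connected. The two are joined in $\Omega\setminus\overline B(y)$ by an arc of $\partial B_{1+\varepsilon^2/2}(y_0)$ passing through the pit. Since $I\oplus B\subset Q_-\cup Q_+$, we get $n_I(y)=1$. We can thus choose such a $y$ with $N_E(y)=1$.

The connected set $E\setminus\overline B(y)$ meets both squares, so it contains a point $z$ of the vertical axis. The ball $\overline B(y)$ contains the segment from $(0,-1)$ to $s$. Hence $z_2<-1$.

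For all $x$ near the origin, $B(x)$ contains $[-w,w]\times\{0\}$, while $z\notin\overline B(x)$. The component of $\Omega\setminus\overline B(x)$ containing $z$ then lies in the pit, so it is inessential. It meets $E$ at $z$. Therefore $N_E>n_I$ almost everywhere in a neighborhood of the origin, a contradiction. This proves Theorem 1.7. ∎
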